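\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Krahmer--Ward lower bound for coarse quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coarse quantization represents a bandlimited signal by a rapid stream of symbols
from a small alphabet. Its error can decay exponentially in the oversampling
ratio, and Krahmer and Ward showed that the rate constant is limited by a binary
entropy that depends on the signal amplitude. In this paper, we give a short,
self-contained proof of their theorem. The proof also yields an explicit bound at
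every oversampling ratio, uniformly in the reconstruction kernel, and a strictly
stronger restriction on the rate for alphabets of two or more bits. The method is
to estimate one finite sum in two ways: by factoring it, and by comparing volumes
of balls in a space of trigonometric polynomials.
\end{abstract}

\section{Introduction}
Before an analog signal can be stored or processed digitally, it has to be
described by symbols from a finite set. In the usual model the signal $x$ is
bounded and bandlimited, a converter emits $\lambda$ symbols $q_n$ per Nyquist
interval, and a decoder passes them through a filter $\varphi$ to produce
\begin{equation}\label{eq:rec}
\widetilde{x}_q(t)=\frac1\lambda\sum_{n\in\Z}q_n\,\varphi\Big(t-\frac n\lambda\Big).
\end{equation}
The question is how close $\widetilde{x}_q$ can be to $x$ when the symbols are
chosen in the best possible way.

\subsection*{Quantization schemes in use}
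Pulse code modulation keeps $\lambda$ near $1$ and gains accuracy by enlarging the
alphabet. Coarse schemes, among them $\Sigma\Delta$ modulation, keep an alphabet
of $2^K$ symbols and increase $\lambda$ instead. For $K=1$, Daubechies and DeVore
\cite{DD} obtained error decay of arbitrary polynomial order, and G\"unt\"urk
\cite{G} obtained decay of the form $O(2^{-\alpha\lambda})$. Deift, G\"unt\"urk
and Krahmer \cite{DGK} raised the rate constant to $\alpha\approx0.102$ for
signals of small amplitude.

\subsection*{This work in relation to prior results}
The metric entropy of bandlimited functions, computed by Kolmogorov and Tikhomirov
\cite{KT}, shows that an error bound $O(2^{-\alpha K\lambda})$ requires
$\alpha\le1$; see \cite{G}, and see \cite{CD} for a discrete model. Krahmer and
Ward \cite{KW} found a stronger restriction, inequality \eqref{eq:KW} below, which
depends on the amplitude of the signals. Their argument is the only proof of it
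that we know of, and recent work \cite{JKL} still refers to it for the lower
bound. It proceeds by contradiction, and it draws on the Kolmogorov--Tikhomirov
asymptotics, a large deviation bound for Bernoulli sums, an extremal property of
such sums, and the Poisson summation formula.

The proof given here is direct and needs none of these four results. It retains
two ideas from earlier work. One is to truncate \eqref{eq:rec} to a padded window
and count the resulting words, as in \cite{G,KW}. The other, due to Krahmer and
Ward, is to consider signals that stay near the maximal amplitude and to average
their reconstructions over the window. The simplification comes from two changes.
First, we test only periodic signals. These form a ball in a finite-dimensional
space, so that a volume comparison replaces the entropy theorem. Second, we weight
each word by the exponential of the integral of its reconstruction. The total
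weight is then an explicit product, and no tail probability has to be estimated.
Both devices are classical: see \cite{KT,L} for entropy bounds from
finite-dimensional subspaces, and \cite{C,H} for exponential weights. Our
contribution is their combination in this problem.

\subsection*{Organization of the paper}
Section~\ref{sec:setup} fixes the model and Section~\ref{sec:results} states the
results. Section~\ref{sec:background} proves two elementary facts, and
Section~\ref{sec:proof} contains the main argument.

\section{Notation and setup}\label{sec:setup}
Throughout, $0<\mu<1$ and $K\ge1$ is an integer. The class $\B_1(\R,\mu)$ consists
of the continuous functions $x:\R\to[-\mu,\mu]$ whose distributional Fourier
transform is supported in $[-\frac12,\frac12]$, where $e^{2\pi i\omega t}$ has
frequency $\omega$. The alphabet $\A_K$ consists of $2^K$ equally spaced numbers,
the smallest being $-1$ and the largest $1$. A \emph{kernel} is a continuous
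function $\varphi:\R\to\R$ such that
\begin{equation}\label{eq:kernel}
\int_\R\varphi(t)\,dt=1
\qquad\text{and}\qquad
|\varphi(t)|\le C(1+|t|)^{-1-\eta}\quad\text{for some }C,\eta>0.
\end{equation}
This includes the Schwartz functions of integral one, for which the theorem of
\cite{KW} is stated. With $\widetilde{x}_q$ as in \eqref{eq:rec}, the optimal
error is
\[
E_K^\mu(\lambda):=\sup_{x\in\B_1(\R,\mu)}\ \inf_{q\in\A_K^{\Z}}\
\|x-\widetilde{x}_q\|_{L^\infty(\R)}.
\]
Finally, we write\footnote{The arXiv version of \cite{KW} prints $h$ with the
opposite sign. The usual, nonnegative entropy is the one intended: otherwise
\eqref{eq:KW} would exclude $\alpha=0$ for $K=1$, although the error is bounded.}
\[
h(p):=-p\log_2p-(1-p)\log_2(1-p),
\qquad
Z(\theta):=\sum_{a\in\A_K}e^{\theta a}.
\]

\section{Summary of results}\label{sec:results}
We prove the theorem of Krahmer and Ward in the following quantitative form.

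\begin{theorem}\label{thm:main}
For every kernel $\varphi$, every $\lambda\ge1$ and every $\theta\ge0$,
\begin{equation}\label{eq:main}
E_K^\mu(\lambda)\ \ge\ \frac{\mu\,e^{-3\theta\mu}}{2\lambda}\,
\big(e^{-\theta\mu}Z(\theta)\big)^{-\lambda}.
\end{equation}
In particular, if $E_K^\mu(\lambda)=O(2^{-\alpha K\lambda})$ as
$\lambda\to\infty$, then
\begin{equation}\label{eq:KW}
\alpha\le1-K^{-1}\Big(1-h\Big(\frac{1+\mu}2\Big)\Big).
\end{equation}
\end{theorem}

Inequality \eqref{eq:KW} is \cite[Theorem 3.1]{KW}. What \eqref{eq:main} gives
directly is
\begin{equation}\label{eq:rate}
\alpha\le K^{-1}\log_2\big(e^{-\theta\mu}Z(\theta)\big)
\qquad\text{for all }\theta\ge0,
\end{equation}
and for $K\ge2$ this is strictly stronger than \eqref{eq:KW}, by
Proposition~\ref{prop:entropy}. For example, if $K=2$ and $\mu=0.9$, the right
side of \eqref{eq:KW} is about $0.64$, while that of \eqref{eq:rate} with
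$\theta=3$ is about $0.32$. Letting $\mu\to1$ and then $\theta\to\infty$ in
\eqref{eq:rate} shows that the best rate constant tends to $0$ at full amplitude
for every $K$, whereas the right side of \eqref{eq:KW} tends to $1-1/K$. We do not
claim that \eqref{eq:rate} is attained.

\subsection*{Intuition behind Theorem \ref{thm:main}}
Signals of period $T$ have about $T$ degrees of freedom, even when they are
confined to a thin strip below the level $\mu$. Describing them to accuracy
$\varepsilon$ therefore takes roughly $\varepsilon^{-T}$ words, each with about
$\lambda T$ letters whose average is near $\mu$. Give the letter $a$ the weight
$e^{\theta a}$, and a word the product of the weights of its letters. Each of the
required words then weighs about $e^{\theta\mu\lambda T}$, while all words
together weigh only about $Z(\theta)^{\lambda T}$.

\subsection*{Positive time sampling}
As in \cite{G,KW}, one may use symbols with $n\in\N$ only, and ignore the error
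before some finite time $T_0(\lambda)$. The optimal error is then
\[
E_K^{\mu,+}(\lambda):=\sup_{x\in\B_1(\R,\mu)}\ \inf_{q\in\A_K^{\N}}\
\sup_{t\ge T_0(\lambda)}
\Big|x(t)-\frac1\lambda\sum_{n\in\N}q_n\,\varphi\Big(t-\frac n\lambda\Big)\Big|.
\]

\begin{corollary}\label{cor:positive}
For any choice of $T_0(\lambda)$, Theorem~\ref{thm:main} holds with $E_K^{\mu,+}$
in place of $E_K^\mu$.
\end{corollary}

\section{Background}\label{sec:background}
Both facts in this section are standard; compare \cite{H} and \cite{L},
respectively.

\subsection{Exponential weights and binary entropy}
\begin{proposition}\label{prop:entropy}
Let $p=\frac{1+\mu}2$ and $\theta=\frac12\ln\frac p{1-p}>0$. Then
$e^{-\theta\mu}Z(\theta)\le2^{K-1+h(p)}$, and the inequality is strict if $K\ge2$.
\end{proposition}

\begin{proof}
The alphabet is symmetric, so
$Z(\theta)=\sum_a\cosh(\theta a)\le2^K\cosh\theta$, strictly if some letter has
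$|a|<1$. Moreover $2\cosh\theta=p^{-1/2}(1-p)^{-1/2}$ and
$e^{-\theta\mu}=p^{1/2-p}(1-p)^{p-1/2}$, and the product of these two numbers is
$2^{h(p)}$.
\end{proof}

\subsection{Coverings and volume}
\begin{proposition}\label{prop:volume}
If $N$ sets of diameter at most $r>0$ cover a ball of radius $\delta$ in a
$d$-dimensional real normed space, then $N\ge(\delta/r)^d$.
\end{proposition}

\begin{proof}
Each set lies in a closed ball of radius $r$, whose volume is $(r/\delta)^d$ times
that of the ball being covered.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Fix $\lambda\ge1$ and $\theta\ge0$, and put $\delta=\mu/\lambda$. Since
$Z(\theta)\ge e^{\theta}\ge e^{\theta\mu}$, the right side of \eqref{eq:main} is
less than $\delta$. We may therefore assume that $E_K^\mu(\lambda)<\delta$, and we
fix $\varepsilon$ with $E_K^\mu(\lambda)<\varepsilon<\delta$.

Let $T$ be a large odd integer, and let $\|\cdot\|$ denote the supremum norm on
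$[0,T]$. The symbols $O$ and $o$ refer to $T\to\infty$, with everything else
fixed. Set
\[
J=\big\{n\in\Z:-\sqrt T\le n/\lambda\le T+\sqrt T\big\},
\qquad
f_q(t)=\frac1\lambda\sum_{n\in J}q_n\,\varphi\Big(t-\frac n\lambda\Big)
\]
for \emph{words} $q\in\A_K^J$. By \eqref{eq:kernel}, the terms of \eqref{eq:rec}
with $n\notin J$ contribute $O(T^{-\eta/2})$, uniformly in $t\in[0,T]$ and in the
symbols. Hence, once $T$ is large,
\begin{equation}\label{eq:net}
\text{every $x\in\B_1(\R,\mu)$ satisfies $\|x-f_q\|\le\varepsilon$ for some word $q$.}
\end{equation}
We estimate in two ways the sum
\[
S=\sum_{q\in\A_K^J}\exp\Big(\theta\lambda\int_0^Tf_q(t)\,dt\Big).
\]

\subsection{The sum over all words}
We have $\lambda\int_0^Tf_q=\sum_{n\in J}w_nq_n$, where
$w_n=\int_{-n/\lambda}^{T-n/\lambda}\varphi$. Thus $S=\prod_{n\in J}Z(\theta w_n)$.
For the $\lambda T+O(\sqrt T)$ indices with $\sqrt T\le n/\lambda\le T-\sqrt T$,
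the range of integration contains $[-\sqrt T,\sqrt T]$, so $w_n=1+o(1)$ uniformly.
The other $O(\sqrt T)$ indices satisfy $|w_n|\le\|\varphi\|_{L^1}$. As $Z$ is
positive and continuous,
\begin{equation}\label{eq:upper}
S=Z(\theta)^{\lambda T}e^{o(T)}.
\end{equation}

\subsection{The contribution of the periodic signals}
Let $V$ be the $T$-dimensional real space spanned by $1$, $\cos(2\pi kt/T)$ and
$\sin(2\pi kt/T)$ for the integers $1\le k<T/2$. Let $B$ be the closed ball in
$(V,\|\cdot\|)$ of radius $\delta$ about the constant function $\mu-\delta$. Every
$x\in B$ has frequencies in $[-\frac12,\frac12]$ and, by periodicity, satisfies
$-\mu\le\mu-2\delta\le x\le\mu$ on all of $\R$. So $B\subset\B_1(\R,\mu)$.

By \eqref{eq:net}, the sets $B_q=\{x\in B:\|x-f_q\|\le\varepsilon\}$ cover $B$.
They have diameter at most $2\varepsilon$, so at least $(\delta/2\varepsilon)^T$
of them are nonempty, by Proposition~\ref{prop:volume}. If $B_q$ is nonempty, then
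$f_q\ge\mu-2\delta-\varepsilon\ge\mu-3\delta$ on $[0,T]$. Keeping only these words
in $S$ gives
\begin{equation}\label{eq:lower}
S\ge\Big(\frac\delta{2\varepsilon}\Big)^Te^{\theta\lambda T(\mu-3\delta)}.
\end{equation}

\subsection{Comparing the two estimates}
Take $T$-th roots in \eqref{eq:upper} and \eqref{eq:lower} and let $T\to\infty$.
Since $\delta=\mu/\lambda$, we obtain
\[
\frac\mu{2\lambda\varepsilon}\,e^{\theta\mu\lambda-3\theta\mu}\le Z(\theta)^\lambda.
\]
Letting $\varepsilon$ decrease to $E_K^\mu(\lambda)$ proves \eqref{eq:main}. If
$E_K^\mu(\lambda)=O(2^{-\alpha K\lambda})$, then taking $\lambda$-th roots in
\eqref{eq:main} and letting $\lambda\to\infty$ gives
$2^{\alpha K}\le e^{-\theta\mu}Z(\theta)$. This is \eqref{eq:rate}, and
Proposition~\ref{prop:entropy} turns it into \eqref{eq:KW}. \qed

\begin{proof}[Proof of Corollary \ref{cor:positive}]
The definition of $E_K^\mu$ was used only to obtain \eqref{eq:net}, so it suffices
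to check \eqref{eq:net} when $\varepsilon>E_K^{\mu,+}(\lambda)$. Choose an integer
$m>\lambda\max(T_0(\lambda),\sqrt T)$, so that $m+J\subset\N$. Given $x$, take a
sequence $(q_n)_{n\in\N}$ that approximates $x(\cdot-m/\lambda)$ on
$[T_0(\lambda),\infty)$ with error below
$\frac12(\varepsilon+E_K^{\mu,+}(\lambda))$. By the same tail estimate as before,
the word $(q_{m+n})_{n\in J}$ approximates $x$ to within $\varepsilon$ on $[0,T]$
once $T$ is large.
\end{proof}

\paragraph{Remark}
The right side of \eqref{eq:main} does not involve $\varphi$, so the theorem
remains true when the kernel is allowed to depend on $\lambda$. The closing remark
of \cite{KW} extends \eqref{eq:KW} to kernels for which both $\varphi$ and
$\widehat\varphi$ decay as in \eqref{eq:kernel}. These are covered here as well,
and the condition on $\widehat\varphi$ is not needed.

\end{document}
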